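\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{booktabs}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\textbf{Proof:}}\rm}{\hfill $\Box$\bigskip}

\title{A Simple Algorithm for Counting Unit Circular Arc Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.5in}
\begin{abstract}
We study the problem of counting the intersections among $n$ circular arcs of equal radius in the plane. Wang [STACS 2026] solved it in $O(n^{4/3}\log^{16/3}n)$ time by a long case analysis with several nested levels of cuttings. We give a short reduction to counting pairs of points within a given distance, a standard problem that Wang's algorithm also solves as a subroutine. The reduction loses only a constant factor, and so yields a deterministic algorithm of $O(n^{4/3})$ time. If there are $K$ intersections, the time can be lowered to $O(n^{1+\epsilon}+K^{1/3}n^{2/3}(\frac{n^2}{n+K})^{\epsilon})$ for any constant $\epsilon>0$, which is again Wang's bound without the factor $\log^{16/3}n$.
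\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ circular arcs in the plane, all of one radius. We wish to compute the number $K$ of their intersections, that is, the sum of $|s\cap t|$ over all unordered pairs of distinct arcs $s,t\in S$. Agarwal, Pellegrini, and Sharir~\cite{APS93} showed how to do this in $O(n^{4/3+\epsilon})$ time, where $\epsilon$ stands for any positive constant. Wang~\cite{Wang26} recently obtained the bounds $O(n^{4/3}\log^{16/3}n)$ and $O(n^{1+\epsilon}+K^{1/3}n^{2/3}(\frac{n^2}{n+K})^{\epsilon}\log^{16/3}n)$. His algorithm restricts the problem to a grid cell, builds a hierarchical cutting there, and divides the intersections into many types, each with its own counting procedure. He asked whether the case analysis can be simplified and whether the polylogarithmic factor can be reduced.

We answer both questions affirmatively. With a much shorter argument, we prove both bounds without the factor $\log^{16/3}n$ (Theorems~\ref{theo:main} and~\ref{theo:sensitive}). The algorithms are deterministic, need no general position assumption, and also solve the {\em bichromatic problem}, in which only intersections between red and blue arcs are counted.

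The earlier algorithms recognize a pair of arcs that cross twice by a {\em conjunction} of several geometric conditions, and this leads to several levels of range searching. We instead write $|s\cap t|$ as a {\em signed sum}. The vertical gap between two $x$-monotone unit arcs is monotone on either side of the vertical line halfway between their centers. Its zeros can therefore be counted from its signs at three places, and each sign is decided by whether one point lies in one disk. All remaining decisions compare a number depending only on $s$ with a number depending only on $t$, and such comparisons can be eliminated by splitting at the median.

\paragraph{Related work.}
For whole circles, the problem amounts to counting the pairs of centers within a given distance. Katz and Sharir~\cite{KS97} did this in $O(n^{4/3}\log n)$ time and Wang~\cite{Wang23} in $O(n^{4/3})$ time. This is the only geometric result that Theorem~\ref{theo:main} relies on. The Katz--Sharir algorithm is one of the subroutines of~\cite{Wang26}, and it already gives $O(n^{4/3}\log n)$ time for arcs when used in our reduction. For arcs of arbitrary radii~\cite{APS93}, and for algebraic arcs of bounded degree~\cite{CCZ24}, algorithms of $O(n^{3/2+\epsilon})$ time are known.

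For line segments, Chan and Zheng~\cite{CZ22} reached $O(n^{4/3})$ time, improving on Chazelle~\cite{Cha93}. This agrees with Erickson's lower bound for Hopcroft's problem in the model of partitioning algorithms~\cite{Eri96}. Their treatment of segments~\cite{CZ22,CZ23} is the closest in method to ours: it uses additions and subtractions, together with divide-and-conquer on one coordinate, to arrive at halfplane range counting. We borrow this plan. Our Lemma~\ref{lem:sum} is an instance of Bentley's multidimensional divide-and-conquer~\cite{Ben80}, and the distance tests that we use also occur among the conditions in~\cite{APS93,Wang26}. What we add is Lemma~\ref{lem:formula}, which makes the plan work for unit arcs even though two of them may cross twice.

\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and states the two known theorems that we need. Section~\ref{sec:arc} gives the algorithm and its refinement for small $K$. Section~\ref{sec:con} comments on the bichromatic problem and on whole circles.

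\section{Preliminaries}
\label{sec:pre}

We work in the real RAM model. A point $a$ has coordinates $(a_x,a_y)$, and $|ab|$ is the distance from $a$ to $b$. For a statement $E$, the bracket $[E]$ is $1$ if $E$ holds and $0$ otherwise.

We scale the common radius to $1$. An {\em arc} is a connected subset of positive length of a unit circle, and its {\em center} is the center of that circle. An arc may include or omit each of its endpoints. Our only assumption is that $K$ is finite, i.e., no two arcs overlap.

\paragraph{Disk counting.}
The main algorithm uses the following result on batched unit-disk range counting.

\begin{theorem}\label{theo:disk}{\em\cite[Section~3.1]{Wang23}}
Given two sets $A$ and $B$ of at most $n$ points in the plane and a number $\rho>0$, the pairs $(a,b)\in A\times B$ with $|ab|\le\rho$ can be counted deterministically in $O(n^{4/3})$ time.
\end{theorem}

The theorem extends to repeated points, and to the condition $|ab|<\rho$, by the usual symbolic perturbation. For an infinitesimal $\eta>0$, shift the $i$-th point to the right by $i\eta^2$, and replace $\rho$ by $\rho+\eta$ (for $\le$) or $\rho-\eta$ (for $<$). Each test made by the algorithm is an algebraic predicate of constant size, so it can still be evaluated in constant time.

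\paragraph{Cuttings.}
These are needed only for the refinement in Section~\ref{sec:further}. A {\em $(1/r)$-cutting} for $n$ arcs is a covering of the plane by closed cells with disjoint interiors, such that the interior of each cell meets at most $n/r$ arcs. Each cell is a possibly unbounded pseudo-trapezoid, with at most two vertical sides and at most two sides that are circular arcs. Wang~\cite{Wang23} extended Chazelle's construction~\cite{Cha93} as follows (the result is also quoted as Theorem~1 in~\cite{Wang26}).

\begin{theorem}\label{theo:cutting}{\em\cite{Wang23}}
For every $\delta>0$ there is a constant $c$ with the following property. Given $n$ arcs and a number $r$ with $1\le r\le n$, one can compute a $(1/r)$-cutting with at most $c(r^{1+\delta}+Kr^2/n^2)$ cells, and the list of arcs meeting the interior of each cell, in at most $c(nr^{\delta}+Kr/n)$ steps. Here $K$ is the number of intersections of the arcs.
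\end{theorem}

\section{The algorithm}
\label{sec:arc}

Divide every unit circle into its closed upper half and its open lower half. This partitions each arc of $S$ into at most four connected {\em pieces}, some of which may be single points. A piece $s$ with center $p$ is the graph of a function
\[
f_s(x)=p_y+\sigma\sqrt{1-(x-p_x)^2},\qquad \sigma\in\{+1,-1\},
\]
over an interval $I_s$. We call $\sigma$ the {\em sign} of $s$.

We use two kinds of tests on a pair of pieces $(s,t)$.
\begin{itemize}
\item A {\em comparison} tells whether a number $u(s)$ is less than, equal to, or greater than a number $v(t)$. Taking $u$ or $v$ to be constant lets us test a property of one piece alone.
\item A {\em disk test} is a bracket $[\,|a(s)b(t)|\le\rho\,]$ or $[\,|a(s)b(t)|<\rho\,]$, where $a(s)$ and $b(t)$ are points and $\rho$ is a constant.
\end{itemize}
Each of $u,v,a,b$ must be computable in constant time from its one argument. A function $F(s,t)$ is {\em elementary} if it is given by a fixed finite decision tree in which every internal node is a comparison and every leaf is an integer linear combination of disk tests and the constant $1$.

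We show in Section~\ref{sec:pair} that the number of intersections of two pieces is elementary, and in Section~\ref{sec:sum} that any elementary function can be summed over all pairs in $O(n^{4/3})$ time.

\subsection{Counting the intersections of two pieces}
\label{sec:pair}

Let $s$ and $t$ be pieces with centers $p$ and $q$ and signs $\sigma$ and $\tau$, respectively. Put
\[
J=I_s\cap I_t,\qquad h=f_s-f_t,\qquad m=(p_x+q_x)/2.
\]
We regard $h$ as a continuous function on the closure $\overline J$ of $J$. Its zeros in $J$ correspond to the points of $s\cap t$.

\begin{observation}\label{obs:monotone}
If $\sigma=\tau$, then $\sigma h$ is strictly increasing, constant, or strictly decreasing according as $p_x>q_x$, $p_x=q_x$, or $p_x<q_x$. If $\sigma\ne\tau$, then $\sigma h$ is strictly increasing for $x\le m$ and strictly decreasing for $x\ge m$.
\end{observation}
\begin{proof}
Let $g(x)=\sqrt{1-x^2}$. Its derivative is odd and strictly decreasing on $(-1,1)$. Hence, in the interior of $J$,
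\[
h'(x)=g'\bigl(\sigma(x-p_x)\bigr)-g'\bigl(\tau(x-q_x)\bigr)
\]
has the sign of $\tau(x-q_x)-\sigma(x-p_x)$. The latter equals $\sigma(p_x-q_x)$ if $\sigma=\tau$, and $2\sigma(m-x)$ otherwise.
\end{proof}

So we only need the sign of $h$ at the two ends of $J$ and at $m$.

\begin{observation}\label{obs:sign}
Let $z\in\overline J$, the points $a,b$, and the numbers $\kappa,\rho$ be as in one row of the following table.
\begin{center}
\upshape
\begin{tabular}{lcccc}
\toprule
$z$ & $a$ & $b$ & $\kappa$ & $\rho$\\
\midrule
an end of $I_s$ & $(z,f_s(z))$ & $q$ & $-\tau$ & $1$\\
an end of $I_t$ & $p$ & $(z,f_t(z))$ & $\sigma$ & $1$\\
$m$, provided that $\sigma\ne\tau$ & $p$ & $q$ & $\sigma$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
If $\kappa(a_y-b_y)>0$, then $\kappa h(z)>0$. Otherwise $\kappa h(z)$ has the sign of $\rho-|ab|$.
\end{observation}
\begin{proof}
In each row, substitution gives
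\[
\kappa h(z)=\kappa(a_y-b_y)+\sqrt{\rho^2-(a_x-b_x)^2}.
\]
If the first term is positive, so is the sum. Otherwise the first term is $-|a_y-b_y|$, and the sum has the sign of $\rho^2-(a_x-b_x)^2-(a_y-b_y)^2=\rho^2-|ab|^2$.
\end{proof}

Note that in every row $a$ depends only on $s$ and $b$ depends only on $t$.

\begin{lemma}\label{lem:formula}
Let $F(s,t)=|s\cap t|$ if the pieces $s$ and $t$ have different centers, and $F(s,t)=0$ otherwise. Then $F$ is elementary.
\end{lemma}
\begin{proof}
The decision tree begins by finding $\sigma$, $\tau$, and which ends of $I_s$ and $I_t$ are included, and by comparing $p_x$ with $q_x$ and $p_y$ with $q_y$. It then finds the order, including ties, of five numbers: the ends of $I_s$, the ends of $I_t$, and $m$. Although $m$ depends on both pieces, comparisons suffice for this. Indeed, for an end $e$ of $I_s$, comparing $e$ with $m$ is the same as comparing $2e-p_x$ with $q_x$, and the ends of $I_t$ are symmetric.

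The outcomes tell us whether $J$ is empty, whether $p=q$, and whether $\sigma=\tau$ and $p_x=q_x$. In each of these cases $F=0$; in the last one, either $p=q$ or $h$ is the nonzero constant $p_y-q_y$.

In the remaining cases, split $J$ into $J\cap(-\infty,m]$ and $J\cap(m,\infty)$ if $\sigma\neq\tau$, and keep it as a single part if $\sigma=\tau$. Consider a nonempty part $J'$ with ends $z_1\le z_2$. The outcomes determine which of the five numbers $z_1$ and $z_2$ are, and whether they belong to $J'$. By Observation~\ref{obs:monotone}, they also determine a sign $\theta$ such that $\theta h$ is strictly increasing on $[z_1,z_2]$. Hence the number of zeros of $h$ in $J'$ is
\begin{equation}\label{eq:zeros}
[\theta h(z_2)\ge0]-[\theta h(z_1)>0],
\end{equation}
where the first inequality is made strict if $z_2\notin J'$, and the second is made weak if $z_1\notin J'$.

By Observation~\ref{obs:sign}, after one further comparison, of $a_y$ with $b_y$, a bracket in~\eqref{eq:zeros} is either a constant, a disk test, or $1$ minus a disk test. Adding~\eqref{eq:zeros} over the at most two parts gives a leaf of the required form.
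\end{proof}

\subsection{Summing over all pairs}
\label{sec:sum}

\begin{lemma}\label{lem:sum}
Let $F$ be an elementary function. Given two sets $A$ and $B$ of pieces with $|A|+|B|\le n$, one can compute $\sum_{s\in A,\,t\in B}F(s,t)$ in $O(n^{4/3})$ time.
\end{lemma}
\begin{proof}
Let $T_d(n)$ be the time needed for the functions given by the subtrees of height at most $d$ of the decision tree of $F$. For a leaf we apply Theorem~\ref{theo:disk} to each of its disk tests, so $T_0(n)=O(n^{4/3})$.

Now consider a subtree whose root compares $u(s)$ with $v(t)$. In linear time, find a median $\mu$ of the combined list of values $u(s)$, $s\in A$, and $v(t)$, $t\in B$. Partition $A$ into $A_<,A_=,A_>$ and $B$ into $B_<,B_=,B_>$ by comparing these values with $\mu$. This partitions $A\times B$ into nine products. The products $A_<\times B_<$ and $A_>\times B_>$ involve at most $n/2$ pieces each, and we treat them recursively. In each of the other seven, the comparison has the same outcome for all pairs, so we pass to the corresponding child of the root. Thus
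\[
T_d(n)\le 2\,T_d(n/2)+7\,T_{d-1}(n)+O(n).
\]
Since $2\cdot 2^{-4/3}<1$, the bound $T_{d-1}(n)=O(n^{4/3})$ implies $T_d(n)=O(n^{4/3})$. The tree has constant height, so the lemma follows by induction.
\end{proof}

\subsection{Putting it all together}
\label{sec:wrapup}

Apply Lemma~\ref{lem:sum} to the function $F$ of Lemma~\ref{lem:formula}, with $A$ and $B$ both equal to the set of all $O(n)$ pieces. The pieces of an arc partition it, so half of the resulting sum is the number of intersections between arcs with different centers. Two arcs with the same center do not overlap, and hence can meet only at common endpoints. We count these intersections in $O(n\log n)$ time by sorting the pairs (center, included endpoint). This proves the main result.

\begin{theorem}\label{theo:main}
The intersections among $n$ circular arcs of equal radius in the plane can be counted deterministically in $O(n^{4/3})$ time.
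\end{theorem}

\subsection{A further improvement}
\label{sec:further}

For small $K$ we follow Wang~\cite{Wang26} and apply the main theorem in every cell of a suitable cutting. We include the details, since $K$ is not known in advance and some intersections lie on cell boundaries.

\begin{theorem}\label{theo:sensitive}
For any constant $\epsilon>0$, the number $K$ of intersections among $n$ circular arcs of equal radius in the plane can be found deterministically in $O(n^{1+\epsilon}+K^{1/3}n^{2/3}(\frac{n^2}{n+K})^{\epsilon})$ time.
\end{theorem}
\begin{proof}
Let $r_0=n^2/(n+K)$. As $K\le n(n-1)$, we have $1\le r_0\le n$. We may assume $\epsilon\le1/3$. Put $\delta=\epsilon/2$ and $N=n^{1+\delta}$, so that $N\log n=O(n^{1+\epsilon})$.

{\em Choosing the cutting.} For every power of two $r$ with $1\le r\le n$, run the algorithm of Theorem~\ref{theo:cutting} for at most $2cN$ steps. Keep the largest $r$ for which it returns a cutting with at most $2cr^{1+\delta}$ cells. Every $r\le r_0$ succeeds, because then $Kr\le n^2$. Hence we obtain $r>r_0/2$, in $O(N\log n)$ time.

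{\em Intersections inside cells.} For each cell, clip the arcs in its list to the interior of the cell, and apply Theorem~\ref{theo:main} to the $O(n/r)$ resulting subarcs. Since $\delta<1/3$, the total time is of order
\[
r^{1+\delta}(n/r)^{4/3}=O\bigl(n^{4/3}r_0^{\delta-1/3}\bigr)=O\bigl(n^{2/3}(n+K)^{1/3}r_0^{\delta}\bigr)=O\bigl(N+K^{1/3}n^{2/3}r_0^{\epsilon}\bigr).
\]

{\em Intersections on cell boundaries.} Delete all the clipped subarcs from the arcs of $S$. This leaves $O(N)$ subarcs and points, which we call {\em remnants}. They lie in the union $Z$ of the cell boundaries. It remains to add $\binom{d}{2}$ for each point that belongs to exactly $d\ge2$ remnants. A plane sweep~\cite{BO79} does so in $O((N+M)\log n)$ time, where $M$ is the sum of these numbers $d$.

We claim that $M=O(N)$. Endpoints of remnants contribute $O(N)$ to $M$. Suppose that $j$ remnants pass through one of the points in question without ending there. If $j=1$, we charge this remnant to one that does end there. If $j\ge2$, the point is a vertex of degree at least $2j\ge4$ in $Z$, because arcs do not overlap. With a vertex added at infinity, $Z$ is a plane graph with $O(N)$ faces and no vertex of degree one. By Euler's formula, its degrees that exceed two have sum $O(N)$. This proves the claim and the theorem.
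\end{proof}

\section{Concluding remarks}
\label{sec:con}

We have counted the intersections of $n$ unit arcs in $O(n^{4/3})$ time. The reason that no logarithmic factor appears is that disk tests are only added and subtracted, never multiplied, so a single level of nonorthogonal range searching is enough. We close with two consequences of the proof.

\paragraph{The bichromatic problem.}
To count red--blue intersections in $O(n^{4/3})$ time, apply Lemma~\ref{lem:sum} with the red pieces as $A$ and the blue pieces as $B$, and handle arcs with a common center by sorting as before. The bound of Theorem~\ref{theo:sensitive} holds as well, with $K$ the number of intersections among all the arcs. For this, as observed in~\cite{Wang26}, one subtracts the two monochromatic counts from $K$.

\paragraph{The circle case.}
The recurrence in Lemma~\ref{lem:sum} preserves every bound of the form $O(n^{\beta}\log^{\gamma}n)$ with $\beta>1$ and $\gamma\ge0$, so any such bound for disk counting carries over to arcs. Conversely, draw red unit circles around the points of a set $A$ and blue ones around those of a set $B$. If no red--blue pair of centers is at distance exactly $0$ or $2$, the number of red--blue intersections is twice the number of such pairs within distance $2$. A faster algorithm for arcs would thus also give a faster algorithm for disk counting in general position.

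\begin{thebibliography}{99}

\bibitem{APS93}
P.~K. Agarwal, M.~Pellegrini, and M.~Sharir.
Counting circular arc intersections.
{\em SIAM Journal on Computing}, 22:778--793, 1993.

\bibitem{Ben80}
J.~L. Bentley.
Multidimensional divide-and-conquer.
{\em Communications of the ACM}, 23:214--229, 1980.

\bibitem{BO79}
J.~L. Bentley and T.~A. Ottmann.
Algorithms for reporting and counting geometric intersections.
{\em IEEE Transactions on Computers}, C-28:643--647, 1979.

\bibitem{CCZ24}
T.~M. Chan, P.~Cheng, and D.~W. Zheng.
Semialgebraic range stabbing, ray shooting, and intersection counting in the plane.
In {\em Proc.\ 40th International Symposium on Computational Geometry (SoCG)}, 2024. arXiv:2403.12303.

\bibitem{CZ22}
T.~M. Chan and D.~W. Zheng.
Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees.
In {\em Proc.\ 33rd ACM-SIAM Symposium on Discrete Algorithms (SODA)}, pages 190--210, 2022. Full version: arXiv:2111.03744.

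\bibitem{CZ23}
T.~M. Chan and D.~W. Zheng.
Simplex range searching revisited: How to shave logs in multi-level data structures.
In {\em Proc.\ 34th ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2023. arXiv:2210.10172.

\bibitem{Cha93}
B.~Chazelle.
Cutting hyperplanes for divide-and-conquer.
{\em Discrete \& Computational Geometry}, 9:145--158, 1993.

\bibitem{Eri96}
J.~Erickson.
New lower bounds for Hopcroft's problem.
{\em Discrete \& Computational Geometry}, 16:389--418, 1996.

\bibitem{KS97}
M.~J. Katz and M.~Sharir.
An expander-based approach to geometric optimization.
{\em SIAM Journal on Computing}, 26:1384--1408, 1997.

\bibitem{Wang23}
H.~Wang.
Unit-disk range searching and applications.
{\em Journal of Computational Geometry}, 14:343--394, 2023. arXiv:2204.08992.

\bibitem{Wang26}
H.~Wang.
Counting unit circular arc intersections.
In {\em Proc.\ 43rd International Symposium on Theoretical Aspects of Computer Science (STACS)}, LIPIcs 364, Article 81, 2026. Full version: arXiv:2602.01074.

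\end{thebibliography}

\end{document}
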